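\documentclass[a4paper]{amsart}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Counting Robin eigenvalues on conical domains]{A short proof of the eigenvalue asymptotics for Robin Laplacians on conical domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\Omega\subset\RR^3$ be a conical domain with cross-section $\Theta\subset\SSS^2$, and consider the Laplacian in $\Omega$ with an attractive Robin condition of strength $\alpha>0$. Bruneau, Pankrashkin and Popoff proved that, for $\Theta$ of class $C^4$, the number of eigenvalues below $-\alpha^2-\lambda$ is
\[
\frac{\alpha^2}{8\pi\lambda}\int_{\partial\Theta}\kappa_+^2\,\dd s+o\Big(\frac1\lambda\Big),\quad \lambda\to0+,
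\]
where $\kappa$ is the geodesic curvature of $\partial\Theta$. We give an elementary proof in which one bracketing and one completion of a square reduce the problem to counting the eigenvalues of rectangles. The proof applies to $C^2$ cross-sections, and it gives the remainder $\cO(\lambda^{-3/4})$ when $\kappa$ is Lipschitz.
\end{abstract}

\maketitle

\section{Introduction}

Given $\alpha>0$ and a sufficiently regular open set $\Omega\subset\RR^3$, the Robin Laplacian $Q^\Omega_\alpha$ is the self-adjoint operator in $L^2(\Omega)$ whose quadratic form is
\[
q^\Omega_\alpha(u)=\int_\Omega|\nabla u|^2\,\dd x-\alpha\int_{\partial\Omega}u^2\,\dd\sigma,\quad \cD(q^\Omega_\alpha)=H^1(\Omega).
\]
Here $\sigma$ is the surface measure, and all functions are real-valued. We are concerned with \emph{conical domains}, that is, Lipschitz domains which agree outside some ball with a cone
\[
\Lambda(\Theta):=\{\rho\,\omega:\ \rho>0,\ \omega\in\Theta\},\quad \Theta\subset\SSS^2.
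\]
The domain $\Theta$ is called the cross-section. It is assumed to be of class $C^2$, so its boundary is a disjoint union of finitely many loops. We parametrize them by arc-length, $s\mapsto\Gamma(s)$, choosing the orientation for which $n:=\Gamma\times\Gamma'$ points out of $\Theta$. The geodesic curvature of $\partial\Theta$ is the continuous function
\[
\kappa:=(\Gamma\times\Gamma'')\cdot\Gamma'.
\]

Pankrashkin \cite{P16} showed that the essential spectrum of $Q^\Omega_\alpha$ is $[-\alpha^2,+\infty)$, and that infinitely many eigenvalues lie below it as soon as $\kappa$ is positive somewhere. To describe their accumulation, for a semibounded self-adjoint operator $A$ we write $\cN(A,\mu)$ for the rank of its spectral projection on $(-\infty,\mu]$, and we put $x_+:=\max\{x,0\}$. We prove the following.

\begin{theorem}\label{thm}
Let $\Omega\subset\RR^3$ be a conical domain with a $C^2$ cross-section $\Theta$, and let $\alpha>0$. Then, as $\lambda\to0+$,
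\begin{equation}\label{eq-main}
\cN(Q^\Omega_\alpha,-\alpha^2-\lambda)=\frac{\alpha^2}{8\pi\lambda}\int_{\partial\Theta}\kappa_+^2\,\dd s+o\Big(\frac1\lambda\Big).
\end{equation}
If $\kappa$ is Lipschitz, in particular if $\Theta$ is $C^3$, then the remainder is $\cO(\lambda^{-3/4})$.
\end{theorem}

For $C^4$ cross-sections, formula \eqref{eq-main} is the main result of Bruneau, Pankrashkin and Popoff \cite[Theorem~3]{BPP}, and theirs is the only earlier proof known to us. It first compares $Q^\Omega_\alpha$ with effective Hamiltonians on the boundary. This step works in spherical coordinates and projects on the ground state of a one-dimensional Robin problem depending on the radius, which requires asymptotics for that state, a bound for its radial derivative, and estimates of several cross terms. A Weyl law is then proved for the effective Hamiltonians, with a separate analysis near their singular point. The comparison result \cite[Theorem~2]{BPP} is neither used nor reproved here.

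We count the eigenvalues directly in three dimensions. A neighborhood of the boundary is cut, independently of $\lambda$, into cells which at distance $r$ from the vertex are roughly cubes of side $r^{3/4}$. This size lies between the wavelength $r^{1/2}$ of the relevant states and the scale $r$ on which the geometry varies. In each cell we complete a square in the normal variable (Lemma~\ref{lem-square}). This removes the boundary term and makes the curvature appear as a potential. No cancellation between large terms is left, so the coefficients can simply be frozen, and the variables separate. All that is needed about the normal direction is a test function and two inequalities for the cosine.

The ingredients are classical, and what we contribute is their combination. Bracketing into boxes is the textbook method for Schr\"odinger operators with slowly decaying potentials \cite[Section~XIII.15]{RS}, and it is applied to the effective Hamiltonians in \cite{BPP}. Our use of Euclidean normal coordinates, and the removal of the vertex, follow \cite{P16,PP}. The completion of the square is a form of Jacobi's ground state factorization; turning a boundary integral into a volume integral by means of a vector field is also the usual route to trace inequalities, see \cite[Theorem~1.5.1.10]{Gr} and, for Robin eigenvalues, \cite{P20}. The role of the mean curvature as an effective potential for large $\alpha$ was established in \cite{PP}, and the corresponding Weyl formulas for bounded domains are proved in \cite{KKR}. Counting functions for layers and $\delta$-interactions with a conical geometry are studied in \cite{DOR,OP}.

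The cells and the basic identity are introduced in Section~\ref{sec-cells}. Sections~\ref{sec-below} and~\ref{sec-above} compare a cell with a rectangle, and Section~\ref{sec-weyl} adds up the contributions. We rely only on the min-max principle, the tubular neighborhood theorem, and the compactness of the embedding $H^1(U)\to L^2(U)$ and of the trace $H^1(U)\to L^2(\partial U)$ for bounded Lipschitz $U$.

\section{Tubular coordinates and bracketing}\label{sec-cells}

A dilation gives $\cN(Q^\Omega_\alpha,-\alpha^2-\lambda)=\cN(Q^{\alpha\Omega}_1,-1-\lambda/\alpha^2)$, and the domains $\Omega$ and $\alpha\Omega$ share their cross-section. Hence we take $\alpha=1$ from now on and write $Q:=Q^\Omega_1$.

For a quadratic form $b$, let $N(b)$ be the supremum of the dimensions of the subspaces on which $b\le0$. If $b$ is the form of $A-\mu$, then $N(b)=\cN(A,\mu)$ by the min-max principle. For $\lambda>0$ and Lipschitz open sets $U\subset\Omega$ we put
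\[
b_U(u):=\int_U\big(|\nabla u|^2+(1+\lambda)u^2\big)\dd x-\int_{\partial U\cap\partial\Omega}u^2\,\dd\sigma,\quad u\in H^1(U),
\]
so that $\cN(Q,-1-\lambda)=N(b_\Omega)$.

\subsection{Coordinates near the boundary}

The vectors $\Gamma,\Gamma',n$ are orthonormal, and $n'=\Gamma\times\Gamma''$ is orthogonal to $\Gamma$ and to $n$. Thus $n'=\kappa\Gamma'$, and the map
\[
\Phi(r,s,t):=r\,\Gamma(s)-t\,n(s)
\]
has the mutually orthogonal derivatives
\begin{equation}\label{eq-frame}
\Phi_r=\Gamma,\quad \Phi_s=(r-t\kappa)\,\Gamma',\quad \Phi_t=-n.
\end{equation}
For small $\theta_0>0$, the map $(s,\theta)\mapsto\cos\theta\,\Gamma(s)-\sin\theta\,n(s)$ is a $C^1$ diffeomorphism of $\partial\Theta\times[0,\theta_0)$ onto a neighborhood of $\partial\Theta$ in $\overline\Theta$. Writing $(r,t)$ in polar coordinates, we see that $\Phi$ is a $C^1$ diffeomorphism of $\{0\le t<r\tan\theta_0\}$ onto a relatively open subset of $\overline{\Lambda(\Theta)}$. The set $\{t=0\}$ corresponds to $\partial\Lambda(\Theta)\setminus\{0\}$, and $|\Phi|=\sqrt{r^2+t^2}\ge r$.

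\subsection{Decomposition into cells}

Let $j_0$ be a large integer, to be chosen depending on $\Omega$ only, and let $R:=j_0^4$. For each $j\ge j_0$, cut every loop of $\partial\Theta$ into $j$ open arcs of equal length. To each such arc $I$ we attach a \emph{cell of generation $j$},
\[
C:=\Phi\big(S\times(0,T)\big),\quad S:=\big(j^4,(j+1)^4\big)\times I,\quad T:=\frac{\pi}{2}\,j^3.
\]
There are $\cO(j)$ cells of generation $j$. If $j_0$ is large, the cells are disjoint subsets of $\Omega\cap\{|x|>R\}$, their bases $\Phi(S\times\{0\})$ cover $\partial\Omega\cap\{|x|>R\}$ up to a null set, and $\Omega_0:=\Omega\cap\{|x|<R\}$ is a bounded Lipschitz set.

Denote $N^N(C):=N(b_C)$, and let $N^D(C)\le N^N(C)$ be the corresponding number for the restriction of $b_C$ to the functions vanishing on $\partial C\setminus\partial\Omega$.

\begin{prop}\label{prop-brack}
There is a constant $M$ such that, for all $\lambda>0$,
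\[
\sum_C N^D(C)\le\cN(Q,-1-\lambda)\le M+\sum_C N^N(C).
\]
\end{prop}

\begin{proof}
The first inequality follows by extending functions by zero. For the second one, let $\Omega'$ be what remains of $\Omega$ after removing $\Omega_0$ and the cells. Then
\[
b_\Omega(u)=b_{\Omega_0}(u)+\sum_C b_C(u)+\int_{\Omega'}\big(|\nabla u|^2+(1+\lambda)u^2\big)\dd x.
\]
The forms $b_{\Omega_0}$ and $b_C$ define operators with compact resolvents. In particular, $N(b_{\Omega_0})$ is bounded by its finite value $M$ at $\lambda=0$. Require the restrictions of $u$ to $\Omega_0$ and to the cells to be orthogonal to the respective eigenfunctions with non-positive eigenvalues. This imposes at most $M+\sum_C N^N(C)$ linear conditions, under which $b_\Omega(u)>0$ unless $u=0$.
\end{proof}

\subsection{Completing the square}

Fix a cell $C$ of generation $j$. Below, the positive constants $c,c'$ and the constants in $\cO(\cdot)$ depend only on $\Theta$, and may change from one formula to another. In the variables $r$, $y:=j^4s$ and $t$, the cell becomes the box
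\[
B:=P\times(0,T),\quad P:=\big(j^4,(j+1)^4\big)\times j^4I,
\]
where $P$ is a rectangle with sides of length $\cO(j^3)$. From now on $\|u\|$ is the norm in $L^2(B)$, and integrals over $B$ and $P$ are taken with the Lebesgue measure. By \eqref{eq-frame},
\begin{equation}\label{eq-bc}
b_C(u)=\int_B\big(u_r^2+w^{-2}u_y^2+u_t^2+(1+\lambda)u^2\big)w-\int_P(u^2w)\big|_{t=0},
\end{equation}
where
\[
w:=j^{-4}(r-t\kappa)=1+\cO(1/j).
\]
We take $j_0$ so large that $w\ge1/2$.

\begin{lemma}\label{lem-square}
Let $\chi\in C^1([0,T])$ with $\chi(0)=1$, and let $u\in H^1(B)$ be such that $\chi(t)u$ vanishes at $t=T$. Denote
\[
h_\chi(u):=\int_B\big(u_r^2+u_y^2+(u_t+\chi u)^2\big),\quad
V_\chi:=(\lambda+1-\chi^2+\chi')\,w-j^{-4}\kappa\chi.
\]
Then
\[
\Big(1-\frac cj\Big)h_\chi(u)\le b_C(u)-\int_BV_\chi u^2\le\Big(1+\frac cj\Big)h_\chi(u).
\]
\end{lemma}

\begin{proof}
Since $w_t=-j^{-4}\kappa$, the boundary term in \eqref{eq-bc} is
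\[
-\int_P(u^2w)\big|_{t=0}=\int_B(\chi u^2w)_t=\int_B\big(2\chi uu_t\,w+\chi'u^2w-j^{-4}\kappa\chi u^2\big).
\]
This gives the identity
\[
b_C(u)=\int_B\big(u_r^2+w^{-2}u_y^2+(u_t+\chi u)^2\big)w+\int_BV_\chi u^2,
\]
and it remains to use $w^{\pm1}=1+\cO(1/j)$ in the first integral.
\end{proof}

To freeze the potential, let $\varepsilon_j$ be the sum of $1/j$ and the largest oscillation of $\kappa$ on an arc of generation $j$. Then $\varepsilon_j\to0$, and $\varepsilon_j=\cO(1/j)$ if $\kappa$ is Lipschitz. Pick $s_0\in I$ and put
\[
E:=\big(j^{-4}\kappa(s_0)-\lambda\big)_+,\quad \delta:=j^{-4}\varepsilon_j,\quad L:=2\|\kappa\|_\infty+1.
\]
Both $E$ and $\delta$ are $\cO(j^{-4})$, and $\delta\ge j^{-5}$. Consequently, if $\lambda j^4\le L$, then
\begin{equation}\label{eq-freeze}
\lambda w=\lambda+\cO(\delta),\quad j^{-4}\kappa=j^{-4}\kappa(s_0)+\cO(\delta)\ \text{ on } I,\quad E/j=\cO(\delta).
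\end{equation}
Finally, $-\Delta^D_P$ and $-\Delta^N_P$ stand for the Dirichlet and Neumann Laplacians in $P$.

\section{Lower bound for the counting function of a cell}\label{sec-below}

\begin{lemma}\label{lem-below}
There holds $N^D(C)\ge\cN(-\Delta^D_P,E-c\delta)$.
\end{lemma}

\begin{proof}
We may assume $E>0$, as otherwise the right-hand side is zero. Then $\lambda j^4\le L$. Take $\chi\equiv1$, for which \eqref{eq-freeze} gives
\[
V_\chi=\lambda w-j^{-4}\kappa=-E+\cO(\delta).
\]
The function $\psi(t):=(T-t)e^{-t}$ vanishes at $T$ and satisfies
\[
\int_0^T(\psi'+\psi)^2\,\dd t=\int_0^Te^{-2t}\,\dd t\le\frac12,\quad
\int_0^T\psi^2\,\dd t\ge\int_0^1\psi^2\,\dd t\ge\frac{(T-1)^2}{e^2}.
\]
The ratio of the two integrals over $(0,T)$ is therefore $\cO(j^{-6})$, hence $\cO(\delta)$. Let $v$ belong to the span of the eigenfunctions of $-\Delta_P^D$ with eigenvalues at most $E-c\delta$, and let $u:=v(r,y)\psi(t)$. Then $u$ vanishes on $\partial C\setminus\partial\Omega$, and Lemma~\ref{lem-square} yields
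\[
b_C(u)\le\Big[\big(1+\cO(1/j)\big)\big(E+\cO(\delta)\big)-c\delta-E+\cO(\delta)\Big]\|u\|^2
=\big[\cO(\delta)-c\delta\big]\|u\|^2,
\]
with $\cO$-constants independent of $c$. Thus $b_C(u)\le0$ if $c$ is large enough.
\end{proof}

\section{Upper bound for the counting function of a cell}\label{sec-above}

\begin{lemma}\label{lem-above}
If $\lambda j^4>L$, then $N^N(C)=0$. If $\lambda j^4\le L$, then
\[
N^N(C)\le\cN(-\Delta^N_P,E+c\delta).
\]
\end{lemma}

\begin{proof}
Take $\chi(t):=\cos(at)$ with $a:=j^{-3}$. As $\chi(T)=0$, Lemma~\ref{lem-square} applies to every $u\in H^1(B)$. On $[0,T]$ we have $0\le\chi\le1$ and
\begin{align}
1-\chi^2+\chi'&=\sin^2(at)-a\sin(at)\ge-a^2/4,\label{eq-cos1}\\
\chi^2-\chi'&=\cos^2(at)+a\sin(at)\ge a\cos^2(at)+a\sin^2(at)=a.\label{eq-cos2}
\end{align}
It follows from \eqref{eq-cos1} that
\[
V_\chi\ge\big(\lambda-j^{-6}/4\big)w-j^{-4}\kappa_+.
\]
If $\lambda j^4>L$, the right-hand side is positive because $w\ge1/2$, and so $N^N(C)=0$.

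Let now $\lambda j^4\le L$. Then $V_\chi\ge-E-\cO(\delta)$ by \eqref{eq-freeze}, and Lemma~\ref{lem-square} gives, for $j_0$ large,
\[
b_C(u)\ge\Big(1-\frac{c'}j\Big)\Big(h_\chi(u)-(E+c\delta)\|u\|^2\Big).
\]
Hence $N^N(C)\le\cN(H,E+c\delta)$, where $H$ is the operator with the form $h_\chi$ on $H^1(B)$. Its variables separate: $H=(-\Delta^N_P)\otimes1+1\otimes A$, where $A\ge0$ is the operator with compact resolvent given by the form $\int_0^T(f'+\chi f)^2\,\dd t$ on $H^1(0,T)$. If $f(0)=0$, an integration by parts and \eqref{eq-cos2} show that
\[
\int_0^T(f'+\chi f)^2\,\dd t=\int_0^T\big(f'^2+(\chi^2-\chi')f^2\big)\dd t\ge a\int_0^Tf^2\,\dd t.
\]
Since $f(0)=0$ is a single linear condition, the second eigenvalue of $A$ is at least $a=j^{-3}$. For $j_0$ large this exceeds $E+c\delta=\cO(j^{-4})$. So only the first eigenvalue of $A$ can contribute, and as it is non-negative, $\cN(H,E+c\delta)\le\cN(-\Delta_P^N,E+c\delta)$.
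\end{proof}

\section{Weyl asymptotics}\label{sec-weyl}

If $P$ has sides $p$ and $q$, the eigenvalues of $-\Delta^{D/N}_P$ are $\pi^2(k^2/p^2+l^2/q^2)$, with integers $k,l\ge1$ in the Dirichlet case and $k,l\ge0$ in the Neumann case. For $\mu\ge0$, the area $|P|\mu/(4\pi)$ of the corresponding quarter of an ellipse lies between the two lattice point counts, and these differ by the number of points on the axes. Therefore, for all $\mu\in\RR$,
\begin{equation}\label{eq-rect}
\Big|\cN(-\Delta^{D/N}_P,\mu)-\frac{|P|\,\mu_+}{4\pi}\Big|\le1+\frac{p+q}{\pi}\sqrt{\mu_+}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm}]
Put $J:=(L/\lambda)^{1/4}$, and let $C$ be a cell of generation $j\le J$. We use \eqref{eq-rect} with $p,q=\cO(j^3)$ and $\mu=E\pm c\delta=\cO(j^{-4})$. Lemmas~\ref{lem-below} and~\ref{lem-above} then give
\[
N^{D/N}(C)=\frac{|P|E}{4\pi}+\cO(j^6\delta+j)=\frac{|S|}{4\pi}\big(\kappa(s_0)-\lambda j^4\big)_++\cO(j^2\varepsilon_j),
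\]
where $|S|=j^{-4}|P|=\cO(j^2)$ is the measure of $S$ with respect to $\dd r\,\dd s$. On $S$ we have $\kappa(s)-\lambda r=\kappa(s_0)-\lambda j^4+\cO(\varepsilon_j)$, because $\lambda j^3\le L/j$. Hence
\[
N^{D/N}(C)=\frac1{4\pi}\int_S\big(\kappa(s)-\lambda r\big)_+\dd r\,\dd s+\cO(j^2\varepsilon_j).
\]
For $j>J$ both $N^{D/N}(C)$ and the last integral are zero. We sum over the $\cO(j)$ cells of each generation and apply Proposition~\ref{prop-brack}. With constants now depending on $\Omega$, we obtain
\[
\cN(Q,-1-\lambda)=\frac1{4\pi}\int_{\partial\Theta}\int_R^\infty\big(\kappa(s)-\lambda r\big)_+\dd r\,\dd s+\cO\Big(1+\sum_{j_0\le j\le J}j^3\varepsilon_j\Big).
\]
The inner integral equals $\kappa_+(s)^2/(2\lambda)$ up to an error of at most $R\|\kappa\|_\infty$. Since $\varepsilon_j\to0$, the sum is $o(J^4)=o(1/\lambda)$, which proves \eqref{eq-main}. If $\kappa$ is Lipschitz, then $\varepsilon_j=\cO(1/j)$ and the sum is $\cO(J^3)=\cO(\lambda^{-3/4})$.
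\end{proof}

\end{document}
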